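\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{palatino}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\proj}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{A short proof of Lee's realization theorems for stabilizers of isotropic classes in rational $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
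\maketitle

\begin{abstract}
Let $M_N = \CP^2 \# N\overline{\CP^2}$, and let $w \in H_2(M_N;\Z)$ be a primitive class of square zero that is represented by a smoothly embedded sphere. Lee proved that a natural finite-index, free abelian subgroup $\Lambda_w$ of the stabilizer $\Stab(w) \leq \Mod(M_N)$ lifts to a group of diffeomorphisms almost preserving a holomorphic genus-$0$ Lefschetz fibration, and deduced that each element of $\Stab(w)$ has a smooth representative almost preserving this fibration. We give a simpler proof of both theorems. The lift is defined on all of $\Lambda_w$ by one formula: it is a power of a fixed diffeomorphism over each of $N$ disjoint disks in the base, and it multiplies the fiber coordinate by a scalar everywhere else.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a closed, oriented $4$-manifold $M$, write
\[
	\Mod(M) := \pi_0(\Homeo^+(M))
\]
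for its topological mapping class group, and write $\Stab(w)$ for the subgroup fixing a class $w \in H_2(M;\Z)$. A nonzero class $w$ is \emph{isotropic} if $w \cdot w = 0$, and it has \emph{minimal genus $0$} if a smoothly embedded sphere represents it. The fiber class of a genus-$0$ Lefschetz fibration on the rational manifold
\[
	M_N := \CP^2 \# N\overline{\CP^2}, \qquad N \geq 1,
\]
has both properties. This paper reproves two theorems of Lee \cite{lee} on how far the mapping classes fixing such a class can be made to respect the fibration.

\bigskip
\noindent
{\bf The realization theorems.} Infinite-order elements of $\Stab(w)$ have no fiber-preserving representatives \cite[Proposition 1.1]{lee}. This led Lee to the following weaker condition.

\begin{defn}[{\bf Almost preserving}]\label{defn:almost}
Let $p: M \to \Sigma$ be a Lefschetz fibration. A subgroup $G \leq \Diff^+(M)$ \emph{almost preserves} $p$ if the critical values of $p$ have disjoint open neighborhoods, with complement $P \subseteq \Sigma$, such that $G$ preserves $p^{-1}(P)$ and
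\[
	p \circ \varphi = i(\varphi) \circ p \quad \text{ on } p^{-1}(P), \text{ for all } \varphi \in G,
\]
for some homomorphism $i: G \to \Diff^+(P)$. A diffeomorphism almost preserves $p$ if the group it generates does.
\end{defn}

As in \cite{lee}, a fibration of $M_N$ is called \emph{holomorphic} if it is so for some complex structure on $M_N$.

\begin{thm}[{\bf Individual mapping classes} {\cite[Theorem 1.3]{lee}}]\label{thm:individual}
Suppose that $N \geq 1$ and that $w \in H_2(M_N;\Z)$ is primitive, isotropic, and of minimal genus $0$. Then $w$ is the fiber class of a holomorphic genus-$0$ Lefschetz fibration $p: M_N \to \CP^1$ such that every $h \in \Stab(w)$ has a representative in $\Diff^+(M_N)$ almost preserving $p$.
\end{thm}

The main work lies in the second theorem, which realizes a finite-index subgroup of $\Stab(w)$ all at once.

\begin{defn}
The group $\Lambda_w$ consists of the elements of $\Stab(w)$ that act trivially on $w^\perp/\Z\{w\}$.
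\end{defn}

\begin{thm}[{\bf Nielsen realization for $\Lambda_w$} {\cite[Theorem 1.5]{lee}}]\label{thm:lattice}
Suppose that $N \geq 2$ and that $w \in H_2(M_N;\Z)$ is primitive, isotropic, and of minimal genus $0$. Then there is a homomorphism
\[
	\rho: \Lambda_w \to \Diff^+(M_N) \qquad \text{with } [\rho(h)] = h \text{ for all } h \in \Lambda_w
\]
whose image almost preserves a holomorphic genus-$0$ Lefschetz fibration $p: M_N \to \CP^1$ with fiber class $w$.
\end{thm}

When $N \leq 8$ the hypothesis on the genus is automatic; see Corollary \ref{cor:small}.

The idea of the proof is as follows. View $M_N$ as a blowup of $\CP^1 \times \CP^1$, fibered over the first factor. The birational maps
\[
	(x,y) \mapsto \Big(x,\; y\prod_{k} (x-a_k)^{m_k}\Big)
\]
commute with each other, and they are diffeomorphisms except over the points $a_k$. Near $a_k$ such a map is modeled on the $m_k$th power of the twist $(z,y) \mapsto (z,zy)$. We extend this one twist across a singular fiber, extend its square across a smooth fiber, and insert powers of the two extensions. Powers of one map commute, so the repaired maps still commute.

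\bigskip
\noindent
{\bf Related work.} The only earlier proof of Theorems \ref{thm:individual} and \ref{thm:lattice} that we know is Lee's. It finds generators of $\Lambda_w$ using Eichler transformations. It then localizes a de Jonqui\`eres involution over a chain of overlapping disks, each containing two critical values, by diagonalizing the involution over annuli with a square root of a rational function. Commutativity is verified case by case on the overlaps, and the last generator has a separate construction. The proof below needs none of these steps. It chooses no generators, its disks are disjoint, and the homomorphism property can be read off from formula (\ref{eqn:rho}).

We keep three ideas from \cite{lee}: reducing to a standard fiber class by a theorem of Li--Li; cutting off an involution that exchanges the components of a singular fiber and composing it with a reflection; and passing from $\Lambda_w$ to $\Stab(w)$ by signed permutations. Obtaining commutativity from an abelian group acting on the fibers is the method of Farb--Looijenga \cite{farb--looijenga} for elliptic fibrations, and our scalar multiplications take the place of their translations.

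The local ingredients are classical. On $S^1 \times \CP^1$ the map $(z,y) \mapsto (z,zy)$ is the Gluck twist \cite{gluck}. Its square extends over $D^2 \times \CP^1$ because $\pi_1(\SO(3)) = \Z/2$, and the twist itself is known to extend after connected sum with a projective plane; see for instance Kasprowski--Powell--Ray \cite{kpr}. We obtain both extensions from the elementary transformation of a ruled surface. The smooth realization of signed permutations of exceptional classes goes back to Wall \cite{wall}.

\bigskip
\noindent
{\bf Organization of the paper.} Section \ref{sec:prelim} states the two results that we quote in proving the theorems, both also used in \cite{lee}, and describes the stabilizer of a fiber class. Theorem \ref{thm:lattice} is proved in Section \ref{sec:lattice} and Theorem \ref{thm:individual} in Section \ref{sec:individual}.

\section{The fiber class and its stabilizer in $\Mod(M_N)$}\label{sec:prelim}

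This section fixes a model for the pair $(M_N,w)$ and records the linear algebra that we need.

\subsection{A model for $M_N$}

The following theorem lets us treat mapping classes as isometries of $H_2$.

\begin{thm}[Freedman \cite{freedman}, Quinn \cite{quinn}; see also \cite{gghkp}]\label{thm:fq}
If $M$ is a closed, oriented, simply connected $4$-manifold, then $[\varphi] \mapsto \varphi_*$ identifies $\Mod(M)$ with the isometry group of the intersection form on $H_2(M;\Z)$.
\end{thm}

Let $N = n+1 \geq 2$ and write $\CP^1 = \C \cup \{\infty\}$. For $0 \leq k \leq n$, set
\[
	a_k := 5k, \qquad V_k := \{x \in \C : |x - a_k| < 1\}.
\]
Let $X$ be the blowup of $\CP^1 \times \CP^1$ at $(a_1,0), \dots, (a_n,0)$. The first coordinate defines a holomorphic genus-$0$ Lefschetz fibration $\proj: X \to \CP^1$ with critical values $a_1, \dots, a_n$. The extra point $a_0$ is a regular value.

A basis of $H_2(X;\Z)$ is given by the class $s$ of $\CP^1 \times \{\infty\}$, the fiber class $v$, and the exceptional classes $e_1, \dots, e_n$. The only nonzero products of basis elements are $s \cdot v = 1$ and $e_k \cdot e_k = -1$. The usual diffeomorphism $X \cong M_N$ takes $v$ to $H - E_1$, where $H, E_1, \dots, E_N$ is the standard basis of $H_2(M_N;\Z)$.

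\begin{thm}[Li--Li {\cite[Theorem 4.2]{li--li}}]\label{thm:li-li}
For $N \geq 2$, every primitive, isotropic class of minimal genus $0$ in $H_2(M_N;\Z)$ lies in the $\Diff^+(M_N)$-orbit of $H - E_1$.
\end{thm}

So for any such class $w$, some orientation-preserving diffeomorphism $M_N \to X$ takes $w$ to $v$. It identifies $\Stab(w)$ with $\Stab(v)$ and $\Lambda_w$ with $\Lambda_v$, and we can use it to pull back the complex structure and the fibration of $X$. For $N \geq 2$ it therefore suffices to prove both theorems with $(M_N, w, p) = (X, v, \proj)$.

\subsection{The stabilizer of $v$}

\begin{lem}\label{lem:algebra}
For each $h \in \Stab(v)$ there are a permutation $\sigma$, signs $\varepsilon_k = \pm 1$, and integers $m_k$ with
\[
	h(e_k) = \varepsilon_k e_{\sigma(k)} + m_k v \qquad (1 \leq k \leq n).
\]
These data determine $h$, and $m_1 + \dots + m_n$ is even.
\end{lem}
\begin{proof}
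We have $v^\perp = \Z\{v, e_1, \dots, e_n\}$. The classes of square $-1$ in $v^\perp/\Z\{v\}$ are the $\pm e_k$, and $h$ permutes them. This gives the formula.

An isometry fixing $v$ and every $e_k$ preserves $\Z\{e_1, \dots, e_n\}^\perp = \Z\{s,v\}$. It then fixes $s$, the only isotropic class in $\Z\{s,v\}$ whose product with $v$ is $1$. Hence the data determine $h$.

Finally, $c := e_1 + \dots + e_n$ satisfies $c \cdot \xi \equiv \xi \cdot \xi \pmod 2$ for all $\xi$. By unimodularity this property determines $c$ modulo $2$. Thus $c \equiv h(c) \equiv c + (\sum m_k) v \pmod 2$, and $\sum m_k$ is even.
\end{proof}

\section{Theorem \ref{thm:lattice}: a formula for the lift of $\Lambda_v$}\label{sec:lattice}

The proof has two steps.
\begin{enumerate}[(1)]
\item Extend the twist $(z,y) \mapsto (z,zy)$ across a singular fiber, and extend its square across a smooth fiber.
\item Glue powers of these extensions to a fiberwise scalar multiplication.
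\end{enumerate}

\subsection{Step 1: Extending the twist}

Let $D = \{z \in \C : |z| < 1\}$ and let $W$ be the blowup of $D \times \CP^1$ at $(0,0)$. Denote the fiber class and the exceptional class in $H_2(W;\Z)$ by $v$ and $e$.

\begin{lem}\label{lem:local}
There are diffeomorphisms $r$ and $T$ of $W$, and a diffeomorphism $S$ of $D \times \CP^1$, such that
\begin{enumerate}[(a)]
\item $r(z,y) = (z,y)$ for $|z| \geq \frac12$, and $r_*(e) = -e$;
\item $T(z,y) = (z,zy)$ for $|z| \geq \frac12$, and $T_*(e) = e + v$;
\item $S(z,y) = (z,z^2y)$ for $|z| \geq \frac12$, and $S$ maps each fiber $\{z\} \times \CP^1$ to itself.
\end{enumerate}
In particular, all three maps preserve the orientation and the class $v$.
\end{lem}
\begin{proof}
Write points of $\C^2$ as $\xi + \sqrt{-1}\,\eta$ with $\xi, \eta \in \R^2$. Keep $\xi$ fixed and rotate $\eta$ through an angle that depends smoothly on $|\xi|^2 + |\eta|^2$, equals $\pi$ near the origin, and vanishes outside the ball of radius $\frac12$. This map preserves the norm, so rotating through the opposite angle inverts it. Extend it by the identity to $D \times \CP^1$. Near the origin it is complex conjugation. It therefore lifts to a diffeomorphism $r$ of $W$ that acts on the exceptional sphere by conjugation, reversing its orientation. This proves (a).

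The blowup $W$ is the closure of the graph of $y' = z/y$, that is,
\[
	W = \{(z,y,y') \in D \times \CP^1 \times \CP^1 : yy' = z\},
\]
where the equation means $Y_0Y_0' = zY_1Y_1'$ for $y = Y_0/Y_1$ and $y' = Y_0'/Y_1'$. The fiber over $0$ consists of the exceptional sphere $\{y = 0\}$ and the sphere $\{y' = 0\}$, of class $v - e$. Exchanging $y$ and $y'$ shows that the elementary transformation
\[
	J(z,y) := (z, z/y)
\]
is a holomorphic involution of $W$ with $J_*(e) = v - e$.

Since $\PGL_2(\C)$ is connected, there is a smooth family of M\"obius transformations $A_t$, $0 \leq t \leq 1$, with $A_t(y) = 1/y$ for $t \leq \frac14$ and $A_t(y) = y$ for $t \geq \frac12$. Define a diffeomorphism of $(D - \{0\}) \times \CP^1$ by
\[
	\tau(z,y) := \big(z,\; z \cdot A_{|z|}(y)\big).
\]
It equals $(z,zy)$ for $|z| \geq \frac12$. It equals $J$ for $|z| \leq \frac14$, so it extends to a diffeomorphism of $W$. The map $T := r \circ \tau$ satisfies $T_*(e) = r_*(v - e) = v + e$, which proves (b).

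For $0 < |z| \leq \frac14$ we have $\tau^2 = J^2 = \Id$. So $\tau^2$ also extends, by the identity, to a diffeomorphism $S$ of $D \times \CP^1$. This proves (c).
\end{proof}

\subsection{Step 2: Gluing}

Using the coordinate $z = x - a_k$ on $V_k$, identify
\[
	\proj^{-1}(V_0) = D \times \CP^1, \qquad \proj^{-1}(V_k) = W \quad (1 \leq k \leq n).
\]
Let $U \subseteq \CP^1$ be the complement of the closed disks of radius $\frac12$ about $a_0, \dots, a_n$. Then $\proj^{-1}(U) = U \times \CP^1$, and the open sets $U, V_0, \dots, V_n$ cover $\CP^1$.

For each $0 \leq j \leq n$, fix a smooth function $\ell_j: \C \to \C$ that vanishes only at $a_j$ and satisfies
\[
	\ell_j(x) = \begin{cases}
	x - a_j & \text{ on } V_j \text{ and near } \infty, \\
	1 & \text{ on } V_k \text{ for } k \neq j.
	\end{cases}
\]
To obtain one, start with $x - a_j$. On the disk of radius $2$ about each $a_k \neq a_j$, write this function as $\exp(g)$ and replace it by $\exp(\chi g)$, where $\chi$ is a smooth function equal to $0$ on $V_k$ and to $1$ near the boundary of the disk.

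\begin{proof}[Proof of Theorem \ref{thm:lattice}]
For $h \in \Lambda_v$, write $h(e_k) = e_k + m_k v$ and put $m_0 := -(m_1 + \dots + m_n)$. Each $m_k$ is a homomorphism $\Lambda_v \to \Z$, and $m_0$ is even by Lemma \ref{lem:algebra}. Let
\[
	u_h := \ell_0^{m_0} \ell_1^{m_1} \cdots \ell_n^{m_n}.
\]
The exponents sum to zero, so near $\infty$ this is a rational function with value $1$ at $\infty$. Thus $u_h$ is a smooth map $U \to \C^\times$. On $U \cap V_k$ it equals $(x - a_k)^{m_k}$. Define
\begin{equation}\label{eqn:rho}
	\rho(h) := \begin{cases}
	(x,y) \mapsto (x,\, u_h(x)\,y) & \text{ on } \proj^{-1}(U), \\
	T^{m_k} & \text{ on } \proj^{-1}(V_k), \quad 1 \leq k \leq n, \\
	S^{m_0/2} & \text{ on } \proj^{-1}(V_0).
	\end{cases}
\end{equation}
The only overlaps lie over the annuli $U \cap V_k = \{\frac12 < |z| < 1\}$, where both applicable formulas read $(z,y) \mapsto (z, z^{m_k}y)$ by Lemma \ref{lem:local}. Hence $\rho(h)$ is a well-defined smooth map $X \to X$.

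Each line of (\ref{eqn:rho}) defines an action of $\Lambda_v$ on the indicated open set by orientation-preserving diffeomorphisms, because the $m_k$ are additive in $h$. Therefore $\rho$ is a homomorphism $\Lambda_v \to \Diff^+(X)$.

By Lemma \ref{lem:local}(b), $\rho(h)$ fixes $v$ and sends $e_k$ to $e_k + m_k v$. So $[\rho(h)] = h$ by Lemma \ref{lem:algebra}. The first and third lines of (\ref{eqn:rho}) map each fiber to itself, so $\proj \circ \rho(h) = \proj$ over
\[
	P := \CP^1 - (V_1 \cup \dots \cup V_n).
\]
Thus $\rho(\Lambda_v)$ almost preserves $\proj$, with $i$ the trivial homomorphism.
\end{proof}

\begin{rmk}
Formula (\ref{eqn:rho}) makes sense for every $(m_1, \dots, m_n) \in \Z^n$ with even sum. So the construction also shows that $\Lambda_v$ is isomorphic to the lattice of such vectors, and hence to $\Z^{N-1}$.
\end{rmk}

\section{Theorem \ref{thm:individual}: the remaining elements of $\Stab(w)$}\label{sec:individual}

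By Lemma \ref{lem:algebra} and Theorem \ref{thm:lattice}, only the signed permutations of $e_1, \dots, e_n$ are left to realize.

\begin{proof}[Proof of Theorem \ref{thm:individual}]
Suppose first that $N \geq 2$. Let $h \in \Stab(v)$, with $\sigma$ and $\varepsilon_k$ as in Lemma \ref{lem:algebra}. Choose $\beta \in \Diff^+(\CP^1)$ that restricts to the translation $V_k \to V_{\sigma(k)}$ for each $1 \leq k \leq n$. (Raise the $k$th disk to height $5k$, slide it horizontally until it lies above $a_{\sigma(k)}$, and lower it. When all the disks move at once their closures stay disjoint, so isotopy extension gives $\beta$.)

The map $\beta \times \Id$ permutes the blown-up points and is holomorphic near them. It therefore lifts to $b \in \Diff^+(X)$ with
\[
	\proj \circ b = \beta \circ \proj, \qquad b_*(v) = v, \qquad b_*(e_k) = e_{\sigma(k)}.
\]
Let $R \in \Diff^+(X)$ be the map $r$ of Lemma \ref{lem:local} on each $\proj^{-1}(V_k)$ with $\varepsilon_k = -1$, and the identity elsewhere. Then $b \circ R$ fixes $v$ and sends $e_k$ to $\varepsilon_k e_{\sigma(k)}$, so $f := [b \circ R]^{-1} h$ lies in $\Lambda_v$. The diffeomorphism
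\[
	\varphi := b \circ R \circ \rho(f)
\]
represents $h$. It preserves $\proj^{-1}(P)$ and covers $\beta|_P$ there, so it almost preserves $\proj$.

Now let $N = 1$. The isometries of $H_2(M_1;\Z)$ are the four sign changes of $H$ and $E_1$. They permute the four primitive, isotropic classes $\pm H \pm E_1$ simply transitively, so $\Stab(w)$ is trivial. Each of them is induced by a diffeomorphism: complex conjugation changes both signs, and the construction of $r$ changes only the sign of $E_1$. Hence $w$ is the fiber class of a pullback of the ruling $M_1 \to \CP^1$ by a diffeomorphism, and $\varphi = \Id$ preserves this fibration.
\end{proof}

For completeness we include the extension to all primitive, isotropic classes when $N$ is small. Here the argument is that of \cite[Lemma 2.7]{lee}.

\begin{cor}\label{cor:small}
If $N \leq 8$, then Theorems \ref{thm:individual} and \ref{thm:lattice} hold without the hypothesis that $w$ has minimal genus $0$.
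\end{cor}
\begin{proof}
The proof above for $N = 1$ did not use the hypothesis, so let $2 \leq N \leq 8$. Choose $u$ with $u \cdot w = 1$. For any such $u$, the lattice $\Z\{u,w\}^\perp$ is unimodular and negative definite of rank $N - 1 \leq 7$, and all such lattices are diagonal \cite[Chapter II]{milnor--husemoller}. By adding to $u$ a class of square $-1$ from this lattice if necessary, we make $u \cdot u$ even. By then adding a multiple of $w$, we make $u \cdot u = 0$. Now $u$, $w$, and a diagonal basis of $\Z\{u,w\}^\perp$ have the same products as $s, v, e_1, \dots, e_n$, so some isometry takes $v$ to $w$. For $N \leq 9$ every isometry of $H_2(M_N;\Z)$ is induced by a diffeomorphism \cite[Theorem 2]{wall}. Hence $w$ is represented by an embedded sphere.
\end{proof}

\end{document}
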